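\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\usepackage{hyperref}

\newcommand{\syma}{\texttt{a}}
\newcommand{\symb}{\texttt{b}}
\newcommand{\gexp}{\mathtt{exp}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\dd}{\mathinner{.\,.}}

\begin{document}

\title{Simpler Access to Iterated Straight-Line Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Iterated straight-line programs (ISLPs) are grammars with rules of the form $A \rightarrow \prod_{i=k_1}^{k_2} B_1^{i^{c_1}}\cdots B_t^{i^{c_t}}$. Navarro and Urbina showed that, in space proportional to an ISLP for $T[1\dd n]$, any substring of length $\lambda$ can be extracted in $O(\lambda+\log^2 n\log\log n)$ time. Their proof extends the balancing theorem for straight-line programs and computes with Bernoulli numbers of several words each. We give a short proof that needs neither. Chains of binary rules are written out as arrays, and each iteration rule met on the way to the first symbol costs one modular polynomial product and two searches. The only result used without proof is the fast Fourier transform. The working space also drops from $O(\log^2 n\log\log n)$ to $O(\log n)$ words.
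\end{abstract}

\section{Introduction}

A compressed representation of a repetitive text is most useful when pieces of the text can be read without decompressing the rest \cite{Nav21}. Grammars are the standard example. A {\em straight-line program (SLP)} of size $g$ for a text $T[1\dd n]$ can be stored in $O(g)$ words so that any substring of length $\lambda$ is extracted in $O(\lambda+\log n)$ time \cite{BLRSRW15}. Ganardi, Je\.z, and Lohrey \cite{GJL21} explained this by showing that every SLP can be {\em balanced}, that is, brought to height $O(\log n)$ at a constant-factor cost in size. Balancing has since been strengthened \cite{Gan21} and extended to grammars with run-length rules \cite{NOU22,CLGNPU26,DK26}.

None of those grammars can be asymptotically smaller than the substring complexity measure $\delta$ \cite{KNP23}. The {\em iterated SLPs (ISLPs)} of Navarro and Urbina \cite{NU24} can: they describe $\prod_{i=1}^k \syma^i\symb$ in constant size, while $\delta=\Omega(\sqrt n)$ on those strings. The main theorem of that paper is that ISLPs nevertheless support extraction in linear space and $O(\lambda+\log^2 n\log\log n)$ time, with $O(\log^2 n\log\log n)$ words of working space. The proof generalizes the balancing theorem, importing from \cite{GJL21} a path decomposition and a construction of balanced grammars for all the suffixes of a weighted string. It then navigates the rules with predecessor structures and with Bernoulli numbers, whose numerators and denominators must be bounded. The journal version \cite{NOU25} obtains the same time, also through balancing.

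In this paper we give a simpler proof of that theorem, based on three observations.
\begin{enumerate}
\item Extraction needs a shallow tree, but not a shallow grammar with short rules. We write each chain of binary rules as one array, of which the variables of the chain are slices. The suffix grammars and their depth analysis disappear.
\item The terms of an iteration rule can be searched with a fixed tree, weighted by the lengths of the $B_j$, whatever the values of $i$ and of the exponents. The same kind of tree searches the arrays, and all the search costs telescope.
\item Every length we need is at most $n$, so it can be computed modulo one number $M>n$. The prefix sums of a rule then come from one polynomial product, and no fractions or long integers arise.
\end{enumerate}

Most of the ingredients are known. The chains are the symmetric centroid paths of Ganardi et al.~\cite{GJL21}, whose short analysis we repeat. Takasaka and I \cite{TI24} already query those paths directly on plain SLPs, using the interval-biased search of Bille et al.~\cite{BLRSRW15}; this is the closest antecedent of the first observation. From Navarro and Urbina \cite{NU24} we keep the bound on the exponents, the remark that an iteration rule ends a path, the search for a block and then for a term, and the idea of sampling the terms. Our summation identity is a form of Euler's summation formula \cite[Sect.~9.5]{GKP94}, and the modulus is that of Sch\"onhage and Strassen \cite{SS71}. What we contribute is the way these pieces are combined on iteration rules.

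The third observation also settles a step that we could not verify in the arXiv version of \cite[Sect.~4.1]{NU24}. With exponents up to $d$, a prefix sum is charged $O(d)$ arithmetic operations there. However, it combines $d+1$ power sums, and the formula given for the $c$-th one takes $\Theta(c)$ operations, which adds up to $\Theta(d^2)$. Our polynomial product yields $O(d)$ per prefix sum. It is the only place where we use the fast Fourier transform, and it is needed only for unbounded $d$.

\section{Preliminaries}

Logarithms are binary, and we assume $n\ge 4$. We work on a RAM with words of $\Theta(\log n)$ bits and constant-time arithmetic, including multiplication and division. A text symbol fits in a word.

\subsubsection{Biased Search}

We use the classical search tree that bisects weights \cite{Meh75}. Note that the sequence being searched need not be related to the weights.

\begin{lemma}\label{lem:search}
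For positive weights $w_1,\dots,w_t$ with sum $W$, there is a structure of $O(t)$ words with the following property. Given access to any sequence $0=F(0)<F(1)<\dots<F(t)$, and given $l\in[1\dd F(t)]$, it finds the $j$ with $F(j-1)<l\le F(j)$ in $O(1+\log(W/w_j))$ steps, each evaluating $F$ twice.
\end{lemma}

\begin{proof}
Build a binary search tree on $[1\dd t]$ whose root is the first $r$ with $w_1+\dots+w_r\ge W/2$, and recurse on both sides. Each side has at most half of the weight, so $j$ has depth at most $\log(W/w_j)$. At node $r$, compare $l$ with $F(r-1)$ and $F(r)$ to decide whether to stop, go left, or go right. \qed
\end{proof}

\subsubsection{Polynomial Multiplication}

The fast Fourier transform (FFT) gives the following \cite[Sect.~8.2]{GG13}. Let $R$ be a commutative ring, $K\ge2$ a power of two that is invertible in $R$, and $\omega\in R$ such that $\omega^{K/2}=-1$. Given $\omega$ and $1/K$, two polynomials over $R$ of degree less than $K/2$ can be multiplied with $O(K\log K)$ ring operations, storing $O(K)$ ring elements.

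\section{Iterated Straight-Line Programs}

\begin{definition}[\cite{NU24}]
A {\em $d$-ISLP} is an acyclic grammar with a start variable and one rule per variable. A rule is {\em terminal}, $A\rightarrow\syma$, of size $1$; {\em binary}, $A\rightarrow BC$, of size $2$; or an {\em iteration rule}
$$A \rightarrow \prod_{i=k_1}^{k_2} B_1^{i^{c_1}}\cdots B_t^{i^{c_t}},$$
of size $2+2t$, with integers $t,k_1,k_2\ge1$ and $0\le c_j\le d$. The index $i$ runs downwards if $k_1>k_2$. The size of the ISLP is the total size of its rules.
\end{definition}

We call a variable terminal, binary, or iteration according to its rule. We write $\gexp(A)$ for the string derived from $A$, and $|A|$ for its length. An iteration rule has $m=|k_2-k_1|+1$ {\em blocks}, one per value of $i$. Block $i$ has $t$ {\em terms}, the $j$-th consisting of $i^{c_j}$ {\em copies} of $B_j$. In the {\em derivation tree}, all those copies are children of $A$, and the leaves are the terminal variables. The {\em height} of the grammar is that of this tree.

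\begin{lemma}\label{lem:normal}
At a constant-factor cost in size, we can assume that every variable of a $d$-ISLP for $T[1\dd n]$ occurs in the derivation tree, and that every iteration rule has $m\ge2$, $k_1,k_2\le n$, and $c_j\le\log n$ for all $j$.
\end{lemma}

\begin{proof}
Discard the unused variables. A rule with $m=1$ is a concatenation of $t$ powers $B^y$. Replace each power with $y\ge2$ by a new variable with rule $\prod_{i=1}^y B^{i^0}$, and join the $t$ factors with binary rules (if $t=1$, identify $A$ with the only factor). Now $m\ge2$ in every rule. If all the exponents of a rule are zero, change its range to $[1\dd m]$. Otherwise, $k=\max(k_1,k_2)\ge2$ satisfies $k^{c_j}\le n$ for all $j$, which gives both bounds. \qed
\end{proof}

From now on we assume this form, and hence that $2\le d\le\log n$ (a smaller $d$ is raised to $2$). No node of the derivation tree has a single child, so the tree has fewer than $2n$ nodes, and identifiers and lengths fit in $O(1)$ words. Since each block contains every $B_j$, an iteration rule satisfies
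\begin{equation}\label{eq:shrink}
|A|~\ge~ mW~\ge~2|B_j|,\qquad\text{where } W=|B_1|+\dots+|B_t|.
\end{equation}

Our data structure replaces the binary rules by slices of shared arrays.

\begin{definition}
A {\em flat ISLP} has terminal rules, iteration rules as in Lemma~\ref{lem:normal}, and {\em slice rules} $A\rightarrow X[u\dd v]$ with $u<v$, which stand for $A\rightarrow X[u]\cdots X[v]$. Here $X$ is an array of variables, and we require $\|X\|<2|A|$, where $\|X\|=\sum_r |X[r]|$. A slice rule has constant size, and each array adds its number of entries to the size once, however many rules share it.
\end{definition}

\section{Accessing ISLPs}

We prove the following result, which is Theorem~1 of \cite{NU24} with less working space.

\begin{theorem}\label{thm:main}
Let $T[1\dd n]$ be generated by a $d$-ISLP of size $g_{it}$, for any $d$. A data structure of $O(g_{it})$ words outputs any substring of $T$ of length $\lambda$, from left to right, in $O(\lambda+\log^2 n\log\log n)$ time and with $O(\log n)$ words of working space. For $2\le d\le\log n$, the time is $O(\lambda+d\log d\log n)$.
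\end{theorem}

In this section we show that a flat ISLP of height $h$ supports extraction in linear space, $O(\lambda+h\,d\log d+d\log n)$ time, and $O(h+d)$ working space. Section~\ref{sec:flat} shows that every ISLP has a flat version of the same asymptotic size with $h\le4\log n$. Since we can assume $2\le d\le\log n$, the theorem follows.

\subsection{Data Structures}

We store the rule and the length of each variable. For each array $X$ we store the prefix sums $F_X(r)=|X[1]|+\dots+|X[r]|$, and the tree of Lemma~\ref{lem:search} with weights $|X[r]|$. For each iteration rule we store the tree of Lemma~\ref{lem:search} with weights $|B_j|$.

The first $r$ terms of block $i$ have total length $f_r(i)$, where
$$f_r(x)~=~\sum_{j=1}^r |B_j|\,x^{c_j}.$$
We store the $d+1$ coefficients of $f_r$ whenever $r$ is a positive multiple of $d+1$, which takes $O(t)$ words per rule. The whole structure thus has linear size.

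The coefficients of any $f_r$ are recovered in $O(d)$ time, by adding at most $d$ monomials to the preceding stored polynomial, or to $f_0=0$. Horner's rule then gives $f_r(i)$ in $O(d)$ time, with no intermediate value above $f_r(i)\le n$. It remains to measure several blocks at once.

\begin{lemma}\label{lem:sum}
With $O(1)$ further stored words, and $O(d^2)$ time at the start of a query, any iteration rule can be prepared in $O(d\log d)$ time so that the total length of any range of its blocks is computed in $O(d)$ time. The working space is $O(d)$.
\end{lemma}

\begin{proof}
Let $N$ be the least power of two above $\log n$. We compute modulo $M=2^N+1$. As $n<M\le n^2+1$, each operation takes constant time, and a length is determined by its residue.

Modulo any prime $q$ dividing $M$ we have $2^N=-1\ne1$, so $2$ has order exactly $2N$, and $q>2N>d+1$. Hence $(d+1)!$ is invertible modulo $M$. The least power of two $K\ge2d+2$ is also invertible, and it divides $2N$ because $N\ge d+1$. Thus $\omega=2^{2N/K}$ satisfies $\omega^{K/2}=-1$, and the FFT multiplies polynomials of degree at most $d$ in $O(d\log d)$ time. We store $M$, $\omega$, $1/K$, and $1/(d+1)!$.

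At the start of a query we compute $r!$ and $1/r!$ for all $r\le d+1$. We also invert $E(z)=\sum_{r=0}^d z^r/(r+1)!$ modulo $z^{d+1}$. Its constant term is $1$, so long division does this in $O(d^2)$ time.

To prepare a rule, write $f_t(x)=\sum_{e=0}^d \beta_e\,x^e/e!$ and compute, with one product, the coefficients $\alpha_c$ of
$$\sum_{c=0}^d \alpha_c\,z^{d-c}~=~E(z)^{-1}\sum_{e=0}^d \beta_e\,z^{d-e} \pmod{z^{d+1}}.$$
Multiplying by $E(z)$ and comparing the coefficients of $z^{d-e}$ shows that $\beta_e=\sum_{c=e}^d \alpha_c/(c+1-e)!$. By the binomial theorem, the polynomial $P(x)=\sum_{c=0}^d \alpha_c\,x^{c+1}/(c+1)!$ then satisfies
$$P(x+1)-P(x)~=~\sum_{c=0}^d\sum_{e=0}^c \frac{\alpha_c\,x^e}{e!\,(c+1-e)!}~=~\sum_{e=0}^d \beta_e\frac{x^e}{e!}~=~f_t(x).$$
So the blocks with $k\le i\le k'$, in either order, have total length $(P(k'+1)-P(k))\bmod M$. Horner's rule computes this in $O(d)$ time. \qed
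\end{proof}

\begin{example}
The blocks of $\prod_{i=1}^k\syma^{i^2}\symb$ have length $i^2+1$. With $d=2$, the product is $(1-z/2+z^2/12)(2+z^2)=2-z+7z^2/6 \pmod{z^3}$, where the fractions denote residues modulo $M$. Thus $P(x)=x^3/3-x^2/2+7x/6$, and the first three blocks have length $P(4)-P(1)=17=2+5+10$.
\end{example}

\subsection{Direct Access}

To find $T[l]$ we descend from the start variable until we reach a terminal one. At a variable $A$ we seek position $l$ of $\gexp(A)$, and there are two cases.

If $A\rightarrow X[u\dd v]$, we add $F_X(u-1)$ to $l$ and use Lemma~\ref{lem:search} to find the $j$ with $F_X(j-1)<l\le F_X(j)$, which lies in $[u\dd v]$. We continue at $X[j]$ with position $l-F_X(j-1)$. Since $\|X\|<2|A|$, this takes $O(1+\log(|A|/|X[j]|))$ time.

If $A$ has an iteration rule, we prepare it with Lemma~\ref{lem:sum} and do as follows.
\begin{enumerate}
\item Find the block $i$ that contains position $l$, by ordinary binary search over the $m$ blocks. Subtract from $l$ the length of the blocks that precede it.
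\item Find the term $j$ with $f_{j-1}(i)<l\le f_j(i)$, by Lemma~\ref{lem:search} with $F(r)=f_r(i)$. Subtract $f_{j-1}(i)$ from $l$.
\item Continue at copy number $\lceil l/|B_j|\rceil$ of $B_j$, with position $1+((l-1)\bmod|B_j|)$.
\end{enumerate}
The two searches make $O(1+\log m+\log(W/|B_j|))$ evaluations of $O(d)$ time each. By~\eqref{eq:shrink}, this number is $O(1+\log(|A|/|B_j|))$.

In both cases, moving from $A$ to its child $B$ takes $O(d\log d+d\log(|A|/|B|))$ time. There are at most $h$ moves, and the logarithms of the ratios add up to $\log n$. The total is $O(h\,d\log d+d\log n)$, which also covers the initial $O(d^2)$ time. All the moves reuse the same $O(d)$ words.

\subsection{Extracting Substrings}

To extract $T[l\dd l+\lambda-1]$, we descend to $T[l]$ and record on a stack the child taken at each node. This is an array index for a slice rule, and a block, a term, and a copy number for an iteration rule. We then continue a depth-first traversal of the derivation tree until $\lambda$ leaves have been output. No further searches are made, and the stack takes $O(h)$ words.

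Call the paths from the root to the first and last output leaves the {\em boundary paths}. They have $O(h)$ nodes. Any other visited node has all of its leaves output, and since no node has a single child, there are fewer than $2\lambda$ such nodes.

Each step of the traversal takes constant time, except that on entering a term we compute its number of copies $y=i^{c_j}$ and keep it on the stack. This is immediate if $i=1$, and otherwise takes $c_j\le\min(y,d)$ multiplications. If all the $y$ copies are visited, we charge the multiplications to them. If not, one of the copies lies on a boundary path, which happens for at most $2h$ terms. The traversal therefore adds $O(\lambda+hd)$ time, and the bounds claimed for flat ISLPs follow.

\section{Flattening ISLPs}\label{sec:flat}

The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:flat}
Let an ISLP of size $g$, in the form of Lemma~\ref{lem:normal}, generate $T[1\dd n]$. Then $T$ has a flat ISLP with the same iteration rules, size $O(g)$, and height at most $4\log n$.
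\end{lemma}

\begin{proof}
Let $\occ(A)\in[1\dd n]$ be the number of nodes labeled $A$ in the derivation tree. As in \cite{GJL21}, define the {\em class} of $A$ as $(\floor{\log\occ(A)},\floor{\log|A|})$. From a parent to a child, $\occ$ cannot decrease and the length cannot increase. So the class changes at most $2\log n$ times along a root-to-leaf path.

Call an edge from a variable to one of its children a {\em link} if both are binary and have the same class. Two numbers in $[2^e,2^{e+1})$ add up to at least $2^{e+1}$. Applied to lengths, this shows that a variable has at most one outgoing link. Applied to $\occ$, it shows that a variable has at most one incoming link. The links thus partition the binary variables into chains $A_0,\dots,A_p$, with $p\ge0$.

For each chain, take the right-hand side of $A_0$, replace $A_1$ by its right-hand side, then $A_2$, and so on up to $A_p$. This yields an array $X$ of $p+2$ variables, in which each $A_s$ has become a slice of at least two entries. We make that slice the rule of $A_s$. It is a valid slice rule because $A_0$ and $A_s$ have the same class, so $\|X\|=|A_0|<2|A_s|$. The arrays have at most two entries per binary variable, so the size is $O(g)$.

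The new derivation tree is the old one with the links contracted, so it suffices to count the non-links on an old root-to-leaf path. An edge that leaves an iteration variable changes the class, by~\eqref{eq:shrink}. So does an edge that enters a terminal variable, as the parent has length at least $2$. Hence a non-link that keeps the class must enter an iteration variable, and the next edge changes the class. The path therefore has at most $2\cdot2\log n$ non-links. \qed
\end{proof}

\begin{example}
A chain with rules $A_0\rightarrow BA_1$, $A_1\rightarrow A_2C$, and $A_2\rightarrow DD'$ yields the array $X=BDD'C$ and the rules $A_0\rightarrow X[1\dd4]$, $A_1\rightarrow X[2\dd4]$, and $A_2\rightarrow X[2\dd3]$.
\end{example}

\section{Conclusions}

We have shown that the access theorem for ISLPs follows from writing chains of rules as arrays, searching by weight, and computing one modular product per iteration rule on the access path. The space and time match those of Navarro and Urbina \cite{NU24}, including $O(\lambda+\log n)$ time for constant $d$, and the working space is $O(\log n)$ words, stack included. With schoolbook multiplication in place of the FFT, the same proof uses no outside result and gives time $O(\lambda+d^2\log n)$.

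A flat ISLP is not itself an ISLP, so the argument bypasses the balancing theorem of \cite{NU24} and does not reprove it. We leave open whether $O(\lambda+\log n)$ time is possible in linear space when $d$ is unbounded.

\end{document}
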